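# A coin-tossing proof of the Buryak–Feigin formula for quasihomogeneous Hilbert schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the product formula for the Poincaré polynomials of quasihomogeneous Hilbert schemes of points in the plane. The only geometry used is the textbook cell decomposition. We write the boundary of a random Young diagram on an abacus and show that sliding a runner does not change the distribution of the cell dimension. When the runners are far apart, this dimension is the number of columns of another random Young diagram.

## 1. Introduction

Let $\alpha,\beta$ be coprime positive integers and put $m=\alpha+\beta$. The torus $(\mathbb C^*)^2$ acts on the Hilbert scheme $(\mathbb C^2)^{[n]}$ of ideals of colength $n$ in $\mathbb C[x,y]$. Let $X_n$ be the fixed locus of the subtorus $T_{\alpha,\beta}=\{(z^\alpha,z^\beta)\}$. Write $P_q(X)=\sum_i\dim H_i(X;\mathbb Q)\,q^{i/2}$.

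**Theorem** (Buryak–Feigin [BF, Theorem 1.1]).
$$
\sum_{n\ge0}P_q(X_n)\,t^n=\prod_{\substack{j\ge1\\ m\nmid j}}\frac1{1-t^j}\;\prod_{j\ge1}\frac1{1-qt^{mj}}.
$$

**Previous proofs.** The formula was conjectured by Buryak [B]. I know of three proofs.

- Buryak and Feigin [BF] use cyclic quiver varieties, the power structure on the Grothendieck ring of varieties, and cores and quotients of partitions.
- Buryak, Feigin and Nakajima [BFN] gave the simplest proof so far. They pass to noncompact quiver varieties, fibre them over the components of $X_n$, and use the symplectic form to show that the series depends only on $\alpha+\beta$. They then compute a noncompact analogue with $\alpha=0$, using Borel–Moore homology and the power structure.
- Vidalis [V] gave a much longer combinatorial proof of a more general partition identity. Extending Loehr and Warrington [LW], it deforms the slope $\alpha/\beta$ and crosses each critical slope by an involution on Eulerian tours of multigraphs.

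**What is new.** The proof below starts from the standard cell decomposition of $X_n$ and consists of three elementary lemmas, each proved in full. It needs no quiver varieties, symplectic form, Borel–Moore homology or Grothendieck ring. It also needs no Eulerian tours or enumeration of cores, and the pair $(\alpha,\beta)$ stays fixed throughout.

The new step is Lemma 2, an exchange symmetry between adjacent abacus runners. Lemma 1 is due to Haglund, Haiman and Loehr [HHL, Lemma 10.2], who used it for LLT polynomials; our proof is a version of their induction. Lemma 3 is essentially an observation of Huang, Senger, Wear and Wu [HSWW, Theorem 6.5], who used it to treat partitions with large cores. The exchange symmetry reduces the whole theorem to that easy case.

## 2. Standard preliminaries

Draw Young diagrams in the first quadrant, with the box $(i,j)$ corresponding to $x^iy^j$. For a box $s$ of a diagram $Y$, let $l(s)$ be the number of boxes to its right and $a(s)$ the number above it. We quote two classical facts.

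**(A)** ([ES]; [N, Chapters 1 and 5].) The variety $(\mathbb C^2)^{[n]}$ is smooth. Its $(\mathbb C^*)^2$-fixed points are the monomial ideals, indexed by diagrams $Y$ with $n$ boxes. The tangent space at $Y$ has character
$$\sum_{s\in Y}\left(t_1^{\,l(s)+1}t_2^{-a(s)}+t_1^{-l(s)}t_2^{\,a(s)+1}\right).$$

**(B)** ([BB].) The fixed locus of a torus acting on a smooth variety is smooth, and its tangent spaces are the invariant parts of the ambient ones. If $\mathbb C^*$ acts on a smooth projective variety $X$ with finitely many fixed points $f$, then $P_q(X)=\sum_f q^{d(f)}$, where $d(f)$ is the number of positive tangent weights at $f$.

**Cells.** Since $\alpha,\beta>0$, every ideal in $X_n$ contains $(x,y)^n$. So $X_n$ is closed in a Grassmannian of $\mathbb C[x,y]/(x,y)^n$, and is smooth and projective. The subgroup $\{(z,1)\}$ and $T_{\alpha,\beta}$ together generate $(\mathbb C^*)^2$, so the fixed points of $\{(z,1)\}$ on $X_n$ are the monomial ideals. Its positive weights come from those terms $t_1^{l+1}t_2^{-a}$ that are trivial on $T_{\alpha,\beta}$. Therefore
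$$
P_q(X_n)=\sum_{|Y|=n}q^{c(Y)},\qquad c(Y)=\#\{s\in Y:\ \alpha(l(s)+1)=\beta a(s)\}.\tag{1}
$$

**Words.** A *word* is a sequence $w=(w_p)_{p\in\mathbb Z}$ of zeros and ones with $w_p=1$ for $p\ll0$ and $w_p=0$ for $p\gg0$. Walk along the boundary of $Y$, coming down the $y$-axis and leaving along the $x$-axis. Write $1$ for each step down and $0$ for each step right. This identifies diagrams with words up to translation.

Boxes $s$ correspond to pairs $p<r$ with $w_p=0$ and $w_r=1$: these are the steps at the top of the column of $s$ and at the end of its row. The segment $w_p\cdots w_{r-1}$ has $l(s)+1$ zeros and $a(s)$ ones.

As in [LW], define *heights*, up to an additive constant, by
$$h_{p+1}-h_p=\frac{\alpha}{m}-w_p .$$
For the box $s$ we get $m(h_r-h_p)=\alpha(l(s)+1)-\beta a(s)$. Also, $h_r-h_p$ is an integer exactly when $p\equiv r\pmod m$. Hence
$$
c(w)=\#\{p<r:\ p\equiv r \ (\mathrm{mod}\ m),\ \ w_p=0,\ \ w_r=1,\ \ h_p=h_r\}.\tag{2}
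$$

**Coin tosses.** Fix $0<t<1$ and $v>0$. Choose the letters $w_p$ independently, with *odds* $\Pr(w_p=1)/\Pr(w_p=0)=vt^p$. (This is the well-known blocking measure of the exclusion process.) By the Borel–Cantelli lemma, the result is almost surely a word.

Adding a box replaces some $10$ by $01$, which multiplies the probability of the word by $t$. So, whatever $v$ is, the resulting diagram has distribution
$$
\Pr(Y)=t^{|Y|}\prod_{j\ge1}(1-t^j).\tag{3}
$$

## 3. The proof

**Lemma 1.** *Let $V\subset\mathbb R$ be finite and let $E=\{(v,v')\in V^2: 0<v'-v<1\}$. Then the following sum over all red/blue colourings of $V$ is symmetric in $\xi$ and $\eta$:*
$$
G(V,E)=\sum \xi^{\#\mathrm{red}}\,\eta^{\#\mathrm{blue}}\,q^{\#\{(v,v')\in E\,:\ v\text{ red},\ v'\text{ blue}\}}.
$$

*Proof.* We prove this for every set $E$ of increasing pairs that is closed under shrinking: if $(v,v')\in E$ and $v\le z<z'\le v'$ in $V$, then $(z,z')\in E$. We use induction on $|E|$. If $E$ is empty, then $G=(\xi+\eta)^{|V|}$.

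Otherwise choose $e=(v,v')\in E$ with $v'-v$ maximal, and let $k$ be the number of points of $V$ strictly between $v$ and $v'$. Deleting $e$ from $E$ affects only the colourings with $v$ red and $v'$ blue. In such a colouring, each of the $k$ intermediate points forms exactly one counted pair with $v$ or $v'$. By maximality, no point outside $[v,v']$ forms one. Hence
$$
G(V,E)=G(V,E\setminus\{e\})+(q-1)\,q^k\,\xi\eta\;G(V',E'),
$$
where $V'=V\setminus\{v,v'\}$ and $E'$ is the restriction of $E$ to $V'$. Both $E\setminus\{e\}$ and $E'$ are closed under shrinking and smaller than $E$. ∎

For $0\le i<m$, the subsequence $(w_{km+i})_{k\in\mathbb Z}$ is called *runner $i$*. It is itself a word. Put $\tau=t^m$. Given positive numbers $u_0,\dots,u_{m-1}$, choose the letters independently, giving $w_{km+i}$ the odds $u_i\tau^k$. For fixed $0<q<1$, define
$$F(u_0,\dots,u_{m-1})=\mathbb E\,q^{c(w)}.$$

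**Lemma 2 (exchanging runners).** *The function $F$ is symmetric in $u_0,\dots,u_{m-1}$.*

*Proof.* It suffices to exchange $u_i$ and $u_{i+1}$ for $0\le i\le m-2$. For $p\equiv i\pmod m$, call $w_pw_{p+1}$ the *domino at $p$*. Call it *red* if it is $01$ and *blue* if it is $10$. Only finitely many dominoes are coloured.

Condition on the letters outside the dominoes and on the sum of the two letters in each domino. The distribution of these data is symmetric in $u_i,u_{i+1}$. Only the colours remain random. The factor $\tau^k$ cancels, so the coloured dominoes are independently red or blue with respective probabilities
$$\xi=\frac{u_{i+1}}{u_i+u_{i+1}},\qquad \eta=\frac{u_i}{u_i+u_{i+1}}.$$

Normalize $h_i=0$. Then $h_p\in\mathbb Z$ for $p\equiv i$, and recolouring the domino at $p$ changes no height except $h_{p+1}$. In particular, the contribution of the other runners to (2) does not depend on the colours.

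Now take two dominoes, at $p<r$. Let $\delta_j$ be $1$ if $h_r-h_p=j$ and $0$ otherwise; this also does not depend on the colours. Since $h_{r+1}-h_{p+1}=h_r-h_p+w_p-w_r$, the pairs $(p,r)$ and $(p+1,r+1)$ together contribute the following to (2):
$$
\begin{array}{c|cccc}
\text{earlier}\ \backslash\ \text{later}&00&01&10&11\\ \hline
00&0&\delta_0&\delta_0&\delta_0+\delta_1\\
01&0&0&\delta_0&\delta_0\\
10&0&\delta_{-1}&0&\delta_0\\
11&0&0&0&0
\end{array}
$$
The colours matter only in the central $2\times2$ block. So $c(w)$ is a constant $C$ plus the number of pairs (red domino at $p$, blue domino at $r$) such that
$$
p<r\ \text{ and }\ h_r=h_p,\qquad\text{or}\qquad r<p\ \text{ and }\ h_r=h_p+1 .
$$
Give the coloured domino at $p$ the label $\theta_p=h_p+\varepsilon p$, with $\varepsilon>0$ small. The labels are distinct, and the displayed condition says exactly that $0<\theta_r-\theta_p<1$. So the conditional expectation of $q^{c(w)}$ is $q^C\,G(V,E)$, where $V$ is the set of labels. By Lemma 1, it is symmetric in $u_i,u_{i+1}$. ∎

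Next, slide runner $i$ by $iN$ places for each $i$. That is, define the word $w^N$ by $w^N_{km+i}=w_{(k+iN)m+i}$.

**Lemma 3 (separating runners).** *Fix a word $w$, and let $Y'$ be the diagram whose word is runner $\alpha$ of $w$. For all large $N$, $c(w^N)$ equals the number $\operatorname{col}(Y')$ of columns of $Y'$.*

*Proof.* Each runner consists of ones, then a finite window, then zeros. For large $N$ the windows of $w^N$ are disjoint and ordered as below. (Here $m=3$, and the word is read down each column, from left to right.)
$$
\begin{array}{lccccccc}
\text{runner }0:&\cdots1&111&1\cdots1&111&1\cdots1&{*}{*}{*}&0\cdots\\
\text{runner }1:&\cdots1&111&1\cdots1&{*}{*}{*}&0\cdots0&000&0\cdots\\
\text{runner }2:&\cdots1&{*}{*}{*}&0\cdots0&000&0\cdots0&000&0\cdots
\end{array}
$$
Throughout the window of runner $i$, the runners $j<i$ show ones and the runners $j>i$ show zeros.

Let $p<r=p+dm$ lie on runner $i$, with $w^N_p=0$ and $w^N_r=1$. Both positions lie in the window of that runner. So the segment $w^N_p\cdots w^N_{r-1}$ contains $di+e$ ones, where $e$ counts its ones on runner $i$. Since $w^N_p=0$, we have $0\le e<d$. Thus
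$$h_r-h_p=d(\alpha-i)-e,$$
and this vanishes exactly when $i=\alpha$ and $e=0$.

The pairs counted by (2) therefore consist of a zero on runner $\alpha$ and the first one after it on that runner. There is one such pair for each zero that has a one somewhere after it, that is, for each column of $Y'$. ∎

**Proof of the Theorem.** Translating a word by one place does not change $c$. Hence
$$F(u_0,u_1,\dots,u_{m-1})=F(u_1,\dots,u_{m-1},\tau u_0).$$
Together with Lemma 2, this shows that $F$ is unchanged when any one $u_i$ is multiplied by $\tau$. The random word $w^N$ has parameters $u_i\tau^{iN}$, so $\mathbb E\,q^{c(w)}=\mathbb E\,q^{c(w^N)}$ for every $N$.

Let $N\to\infty$ and use Lemma 3 and bounded convergence. The diagram $Y'$ has distribution (3) with $\tau$ in place of $t$, so
$$
F(u_0,\dots,u_{m-1})=\mathbb E\,q^{\operatorname{col}(Y')}=\prod_{j\ge1}\frac{1-\tau^j}{1-q\tau^j}.\tag{4}
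$$
Finally take $u_i=t^i$, so that $w_p$ has odds $t^p$. By (3), equation (4) becomes
$$
\prod_{j\ge1}(1-t^j)\cdot\sum_Y q^{c(Y)}t^{|Y|}=\prod_{j\ge1}\frac{1-t^{mj}}{1-qt^{mj}} .
$$
This holds for all $0<q,t<1$, hence as an identity of power series. By (1), it is the Theorem. ∎

## 4. Two by-products

The same argument gives two known refinements of the partition identity.

**Non-coprime weights.** Coprimality was used only to insert the congruence in (2). If (2) is taken as the definition of $c$, Section 3 applies to all integers $\alpha\ge0$, $\beta\ge1$. After transposing diagrams and exchanging $\alpha$ with $\beta$, this gives the identity of [BFN, Corollary 1.3].

**Fixed core.** Let $n_i=\#\{k\ge0:w_{km+i}=1\}-\#\{k<0:w_{km+i}=0\}$. Replacing each $u_i$ by $z_iu_i$ multiplies the probability of $w$ by $z^n=\prod_i z_i^{n_i}$, up to normalization. Since (4) does not depend on $u$, we get $\mathbb E[q^cz^n]=\mathbb E[q^c]\,\mathbb E[z^n]$ for all positive $z_i$. Comparing coefficients shows that $c$ is independent of $(n_0,\dots,n_{m-1})$.

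This vector determines the $m$-core, and the diagrams with $m$-core $\kappa$ have generating function $t^{|\kappa|}\prod_j(1-t^{mj})^{-m}$ [JK, §2.7]. Hence
$$
\sum_{Y\text{ with }m\text{-core }\kappa}q^{c(Y)}t^{|Y|}=t^{|\kappa|}\prod_{j\ge1}\frac1{(1-t^{mj})^{m-1}(1-qt^{mj})}.
$$
This refinement was proposed in [HSWW] and proved in [V]. The theorem of [V] also covers statistics of arbitrary real slope, which we do not treat.
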